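\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Prescribing Laplacian Spectra]
{Prescribing the Laplacian Spectrum of an Iterated Suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erchenko, Jakobson and Tsypin asked how the proportion of spectra realized by
the weighted Laplacians of a graph behaves under repeated suspension. We show
that it tends to $1$, compute the rate, and find the sharp threshold for the
number of suspensions needed.
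\end{abstract}

\maketitle

\section{Introduction}

A weighted Laplacian on a finite simple graph $G$ is the symmetric matrix $L$
of a quadratic form $\sum_{uv\in E(G)}w_{uv}(f(u)-f(v))^2$ with all
$w_{uv}\ge0$. If $G$ has $n$ vertices, discarding the eigenvalue $0$ of the
constant function leaves a list
\[
0\le\lambda_1\le\lambda_2\le\cdots\le\lambda_{n-1},
\]
which we call the \emph{list of $L$}. Such a list is \emph{realizable on $G$}.
The inverse eigenvalue problem for Laplacians \cite{FGL} asks which lists are
realizable on a given graph. One reason to care is that weighted Laplacians
govern the small eigenvalues of degenerating hyperbolic surfaces \cite{Col}.

Every list is realizable on the complete graph $K_n$, and no other graph has
this property (\cite[\S4]{CdV}, \cite[Theorem 2.5]{FGL}). To measure how close
a graph comes, Erchenko, Jakobson and Tsypin \cite[\S8]{EJT} introduced the
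proportion $P(G)$ of realizable lists, taken with respect to Lebesgue measure
on the lists with a fixed sum. They posed the problem of how $P(G)$ grows when
$G$ is enlarged, and in particular along a sequence of iterated suspensions.
Here the \emph{suspension} of a graph is obtained by adding one
\emph{dominating} vertex, that is, a vertex adjacent to all the others.

This paper determines the asymptotic behavior of $P$ along every such
sequence. We do not solve the inverse problem for arbitrary graphs, and we do
not decide whether $P$ increases at every single step. The results are as
follows.

\subsection{Realizable lists on an iterated suspension}

Write $J$ for an all-ones matrix and $\one$ for an all-ones vector.

\begin{definition}
Let $c(G)$ be the least operator norm of a positive semidefinite matrix $M$,
indexed by the vertices of $G$, such that for $u\ne v$
\[
M_{uv}=1\ \text{ if }uv\notin E(G),\qquad M_{uv}\le1\ \text{ if }uv\in E(G).
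\]
\end{definition}

If $G$ has $k$ vertices and is not complete, then $2\le c(G)\le k$ (see
\S\ref{ExampleSection}). On a high suspension of $G$, this number decides
realizability, up to a bounded number of entries at the ends of the list.

\begin{theorem}\label{Criterion}
Let $G$ be a graph with $k$ vertices which is not complete, let $G_n$ be its
iterated suspension with $n$ vertices, and put $K=16k^4$.

$A)$ Every positive list realizable on $G_n$ satisfies
\[
\lambda_{n-1}\ \ge\ \Big(1+\frac{c(G)}{n}\Big)\lambda_1 .
\]

$B)$ Given $\eps>0$, for all sufficiently large $n$, every positive list with
\[
\lambda_{n-2k}\ \ge\ \Big(1+\frac{c(G)+\eps}{n}\Big)\lambda_K
\]
is realizable on $G_n$.
\end{theorem}

\begin{theorem}\label{Rate}
With $G$ and $G_n$ as above, $P(G_n)\to1$. More precisely,
\[
\lim_{n\to\infty}\ n\,\big(1-P(G_n)\big)^{1/n}\ =\ \frac{c(G)}{e}.
\]
\end{theorem}

\subsection{The number of suspensions needed}

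When the initial graph is allowed to grow, there is a phase transition. Let
$x_0=0.1866\ldots$ be the solution in $(0,1)$ of
\[
x(1-\log x)=\tfrac12 .
\]

\begin{theorem}\label{Threshold}
Fix $0<x<1$, and for each $n$ let $H_n$ be a graph with $n$ vertices.

$A)$ If $x>x_0$ and $H_n$ has at least $xn$ dominating vertices, then
$P(H_n)\to1$.

$B)$ If $x<x_0$ and $H_n$ has an independent set of at least $(1-x)n$
vertices, then $P(H_n)\to0$.
\end{theorem}

Thus, as $k\to\infty$, about $\beta k$ suspensions bring $P$ close to $1$ for
all graphs with $k$ vertices if $\beta>x_0/(1-x_0)=0.2295\ldots$. For smaller
$\beta$ they leave $P$ close to $0$ for the edgeless graph.

The same construction shows that realizing almost all lists takes far fewer
edges than realizing all of them.

\begin{theorem}\label{Sparse}
There are graphs $H_n$ with $n$ vertices and $O(n\log n)$ edges such that
$P(H_n)\to1$.
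\end{theorem}

\subsection{Related work}

Colin de Verdi\`ere \cite{CdV} treated $K_n$ by adding one vertex at a time;
we recall that argument in Corollary~\ref{Delete}. Devriendt, Lambiotte and Van
Mieghem \cite{DLV} realize arbitrary lists using the tree-structured bases of
Soules \cite{So}, and the construction in \S\ref{TreeSection} is a sparse
relative of theirs. Fallat, Gupta and Lin \cite{FGL} solve the inverse problem
for stars and complete graphs. Catral, Fallat, Gupta and Lin \cite{CFGL} develop
a perturbation theory, based on a strong spectral property, and apply it to
graphs with four vertices. Our use of a small rotation to restore prescribed
zeros in Proposition~\ref{Cluster} belongs to the same circle of ideas. In
\cite{EJT} the realizable lists are described for all connected graphs with
four vertices except $K_4$ minus an edge. We treat $K_n$ minus an edge, for all
$n$, in \S\ref{ExampleSection}. As in \cite{EJT}, zero weights are allowed.

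The necessary conditions in Theorems~\ref{Criterion} and~\ref{Threshold} are
compression arguments of the kind used for Hoffman's bound (see \cite{Ha}), and
$c(G)$ is a semidefinite parameter in the spirit of Lov\'asz \cite{Lo}. The
work lies in showing that these conditions are asymptotically sufficient.

\section{Block Laplacians}

Partition a set of $n$ vertices into nonempty blocks $V_0,V_1,\ldots,V_l$ of
sizes $m,s_1,\ldots,s_l$. Put
\[
z=(\sqrt{s_1},\ldots,\sqrt{s_l})^t,\qquad W=(I-zz^t/n)^{1/2}.
\]
Since $|z|^2=n-m$, we have $\frac mn I\le W^2\le I$, \ $\det W^2=m/n$, and
$W^{-2}=I+zz^t/m$.

Call a real symmetric $l\times l$ matrix $A$ \emph{admissible} if its
off-diagonal entries are $\le0$ and the entries of $Az$ are $\ge0$. Given such
an $A$, join each vertex of $V_i$ to each vertex of $V_j$ ($1\le i<j\le l$)
with weight $-A_{ij}/\sqrt{s_is_j}$, and to each vertex of $V_0$ with weight
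$(Az)_i/(m\sqrt{s_i})$. The total weight from one vertex of $V_i$ to the other
blocks is then
\[
d_i=A_{ii}\quad(i\ge1),\qquad d_0=z^tAz/m .
\]
Inside each $V_i$ place an arbitrary weighted Laplacian $L_i$, and let $L$ be
the resulting Laplacian on all $n$ vertices.

The next proposition is a weighted form of the usual decomposition for
generalized joins (see \cite{CFMR}). Its proof uses the fact that the Dirichlet
form does not depend on the measure used to normalize a function; compare
\cite[\S11]{BR}.

\begin{proposition}\label{Block}
The list of $L$ consists of the $l$ eigenvalues of $W^{-1}AW^{-1}$ together
with the lists of $L_0,\ldots,L_l$, shifted by $d_0,\ldots,d_l$ respectively.
\end{proposition}

\begin{proof}
On functions supported in $V_i$ with sum zero, $L$ acts as $L_i+d_i$. The
orthogonal complement of these subspaces consists of the functions constant on
each block. Modulo constants, such a function $f$ has a unique representative
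vanishing on $V_0$; write $\xi_i/\sqrt{s_i}$ for its value on $V_i$. Its energy
is $\xi^tA\xi$. The representative of mean zero has the same energy, and has
squared norm $|\xi|^2-(z^t\xi)^2/n=\xi^tW^2\xi$. So the remaining entries of
the list are the eigenvalues of $A$ relative to $W^2$.
\end{proof}

We call the eigenvalues of $W^{-1}AW^{-1}$ the \emph{quotient eigenvalues}.

\begin{corollary}\label{Delete}{\ }

$A)$ If $H$ has $n-1$ vertices and $(\lambda_i-\lambda_1/n)_{i\ge2}$ is
realizable on $H$, then $(\lambda_i)_{i\ge1}$ is realizable on the suspension
of $H$.

$B)$ Every list is realizable on $K_n$.

$C)$ Given a list and $0\le j<n-1$, there is a $\sigma$ with
$0\le\sigma\le j\lambda_{j+1}/(n-j)$ such that, whenever
$(\lambda_i-\sigma)_{i>j}$ is realizable on a graph, the whole list is
realizable on its $j$-fold suspension.
\end{corollary}

\begin{proof}
For A) take $l=m=1$ and $A=(\lambda_1/n)$. Parts B) and C) follow by iterating
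A).
\end{proof}

By B), if $V_i$ is a clique, then any $|V_i|-1$ numbers $\ge d_i$ can be made
to appear in the list of $L$. We say that these numbers are \emph{placed in}
$V_i$.

\section{Stars}

When $A=\diag(d_1,\ldots,d_l)$ with $0<d_1\le\cdots\le d_l$, there are no edges
between the blocks $V_1,\ldots,V_l$, and we speak of a \emph{star}. By the
min-max principle, the quotient eigenvalues $\mu_1\le\cdots\le\mu_l$ satisfy
\begin{equation}\label{Sandwich}
d_i\ \le\ \mu_i\ \le\ \frac nm\,d_i .
\end{equation}
We need three ways of prescribing them.

\begin{lemma}\label{Separated}
Positive numbers $\mu_1,\ldots,\mu_l$ with $\mu_{i+1}\ge\frac nm\mu_i$ are the
quotient eigenvalues of a star with $d_i\le\mu_i$ for $i\ge1$ and
$d_0\le\frac{n-m}{m}\mu_l$.
\end{lemma}

\begin{proof}
On the box $\prod_i[\frac mn\mu_i,\mu_i]$ the coordinates $d_i$ are in
increasing order. By (\ref{Sandwich}), the $i$-th quotient eigenvalue is
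$\le\mu_i$ on the face $d_i=\frac mn\mu_i$ and $\ge\mu_i$ on the opposite face.
The Poincar\'e--Miranda theorem gives the required point of the box. Finally,
$d_0=\sum s_id_i/m$.
\end{proof}

\begin{lemma}\label{Open}
Suppose $s_1=\cdots=s_l=1$, and let $\eta>0$. There is a nonempty open subset
of
\[
(1,1+\eta)^{l-1}\times\big(1,(1+\eta)\tfrac nm\big)
\]
each point of which is the tuple of quotient eigenvalues of a star with
$d_0\le(1+\eta)l/m$.
\end{lemma}

\begin{proof}
Put $F(t)=\prod(t-d_i)$. The characteristic polynomial of $W^{-1}AW^{-1}$ is
\[
Q(t)=\frac nm\det\Big(tI-A-\frac tnJ\Big)=\frac{nF(t)-tF'(t)}{m}.
\]
Since $n>l$, the map $F\mapsto Q$ is an affine automorphism of the space of
monic polynomials of degree $l$. The polynomials $F$ with $l$ distinct roots in
$(1,1+\eta)$ form an open set, so their images do too. For such an $F$ the
values $Q(d_i)$ alternate in sign and $Q(d_l)<0$. Hence
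$d_1<\mu_1<d_2<\cdots<d_l<\mu_l$, and (\ref{Sandwich}) bounds $\mu_l$.
\end{proof}

\begin{lemma}\label{Merge}
Let $0<\eta\le1$, and define $\tau\in(0,1)$ by
$1+\tau=\frac{(2+\eta)^2}{4(1+\eta)}$. Suppose $l=2$ and $m=1$. If $x>0$ and
$nx\le y\le(1+\tau)nx$, then $x,y$ are the quotient eigenvalues of a star with
$d_1,d_2\le(1+\eta)x$.
\end{lemma}

\begin{proof}
Label the blocks so that $s_1\le s_2$, and let $d_2=\rho d_1$ with
$1\le\rho\le1+\eta$. Taking the trace and determinant of $W^{-2}A$ gives
\[
\mu_1+\mu_2=(1+s_1)d_1+(1+s_2)d_2,\qquad \mu_1\mu_2=nd_1d_2 .
\]
Put $\phi(t)=(1+t)^2/t$, which is increasing for $t\ge1$. Since
$s_1+s_2+2=n+1$,
\[
\phi(\mu_2/\mu_1)=\frac{\big((1+s_1)+(1+s_2)\rho\big)^2}{n\rho}
\ \ge\ \phi(n)\,\frac{(1+\rho)^2}{4\rho},
\]
with equality at $\rho=1$. At $\rho=1+\eta$ the right side is
$(1+\tau)\phi(n)\ge\phi((1+\tau)n)$. So some $\rho$ gives $\mu_2/\mu_1=y/x$.
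Scale so that $\mu_1=x$. Then $d_1\le x$ by (\ref{Sandwich}), and
$d_2\le(1+\eta)x$.
\end{proof}

\section{Suspensions of a fixed graph}

In this section $G$, $k$ and $G_n$ are as in Theorem~\ref{Criterion}. We put
$c=c(G)$ and $C=100k^2$. Implied constants depend only on $k$.

Lemma~\ref{Separated} deals with lists that are spread out. We begin with the
opposite case.

\begin{proposition}\label{Cluster}
Let $\eps>0$ and let $n$ be sufficiently large. Suppose the $k$ smallest
entries of a list are $1+\alpha_i/n$, where $-\frac14\le\alpha_i\le0$, and let
$1+\beta_i/n$ $(1\le i\le k)$ be $k$ further entries. The list is realizable on
$G_n$ if either

$A)$ $c+\eps\le\beta_i\le C$ for all $i$; or

$B)$ $\beta_i\ge C$ for all $i$.
\end{proposition}

\begin{proof}
In both cases $l=2k$, the blocks $V_1,\ldots,V_k$ are the single vertices of
$G$, and the other blocks consist of dominating vertices. We look for a
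symmetric matrix $X$ with eigenvalues $\alpha_i,\beta_i$, and put
\begin{equation}\label{DefA}
A\ =\ W\Big(I+\frac Xn\Big)W\ =\ I+\frac{WXW-zz^t}{n}.
\end{equation}
The quotient eigenvalues will then be the $2k$ chosen entries.

\smallskip
A) Give $V_{k+1},\ldots,V_{2k}$ size $C^2$. Let $M$ attain the minimum defining
$c$. Let $\iota:\RR^k\to\RR^{2k}$ be the inclusion of the first $k$
coordinates, and put $D=\iota^tW^2\iota=I-J/n$. Then $U=W\iota D^{-1/2}$ has
orthonormal columns, and the eigenvalues $\gamma_i$ of $M'=D^{-1/2}MD^{-1/2}$
lie in $[0,cn/(n-k)]\subset[0,c+\eps]$.

As $\alpha_i\le\gamma_i\le\beta_i$, there is a symmetric $2\times2$ matrix with
eigenvalues $\alpha_i,\beta_i$ and upper left entry $\gamma_i$. Apply $U$ to an
orthonormal eigenbasis of $M'$, and pair the resulting vectors with an
orthonormal basis of their orthogonal complement. The direct sum of the
$2\times2$ matrices on these $k$ planes is a matrix $X$ with the right
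eigenvalues and with $U^tXU=M'$. Equivalently, $\iota^tWXW\iota=M$.

For distinct $i,j\le k$ we now have $nA_{ij}=M_{ij}-1$, which is $\le0$, and is
zero when $ij\notin E(G)$. Every entry of $WXW$ is at most $\|X\|\le C$, while
$z_iz_j\ge C$ if $\max(i,j)>k$. So all off-diagonal entries of $A$ are $\le0$.
Also $Az=z+O(1/n)$. Thus $A$ is admissible and uses only edges of $G_n$.
Finally $d_0=O(1/n)$, and $d_i\le1-(C^2-C)/n$ for $i>k$. All entries of the list
are $\ge1-\frac1{4n}$, so the unchosen ones can be placed in $V_0$ and
$V_{k+1},\ldots,V_{2k}$.

\smallskip
B) Give $V_{k+1},\ldots,V_{2k}$ size $1$, so that $z=\one$. With $e_i$ the
standard basis, put $v_i=(e_i+e_{k+i})/\sqrt2$, \ $w_i=(e_i-e_{k+i})/\sqrt2$,
and
\[
X_0=\sum\beta_iw_iw_i^t,\qquad X_1=\sum\alpha_iv_iv_i^t .
\]
Let $E$ be a symmetric $k\times k$ matrix with zero diagonal and entries in
$[0,2]$. Define
\[
Y=\sum_{i,j}\frac{E_{ij}}{\beta_j}\big(v_iw_j^t-w_jv_i^t\big),\qquad
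X=e^Y(X_0+X_1)e^{-Y}.
\]
The matrix $Y$ is skew-symmetric, so $X$ is symmetric with the right
eigenvalues. We have $\|Y\|\le2k/C$ and
\[
F:=[Y,X_0]=\begin{pmatrix}E&0\\0&-E\end{pmatrix},\qquad\|F\|\le2k .
\]
Since $e^YX_0e^{-Y}=X_0+\sum_{j\ge1}(\operatorname{ad}Y)^{j-1}F/j!$,
\[
\|X-X_0-F\|\ \le\ \tfrac14+2k(e^{4k/C}-1)\ <\ \tfrac14+\tfrac1{10}.
\]
No upper bound on the $\beta_i$ is needed here. Since $X_0\one=0$ we have
$WX_0W=X_0$, and $\|W-I\|=O(1/n)$. Hence for large $n$
\[
WXW=X_0+F+R(E),\qquad\|R(E)\|\le\tfrac12,
\]
with $R$ continuous in $E$. By Brouwer's theorem we may choose $E$ so that
$E_{ij}=1-R(E)_{ij}$ for all distinct $i,j\le k$. By (\ref{DefA}), $A_{ij}=0$
for these pairs. In all other off-diagonal positions $X_0+F$ is $\le0$, so $A$
is negative there. Moreover $A\one=\one+O(1/n)$. Thus $A$ is admissible, it uses
no edge between vertices of $G$, and $d_0=O(1/n)$. Place the unchosen entries
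in $V_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Criterion}]
A) If $L$ realizes the list, then
$\lambda_1(I-J/n)\le L\le\lambda_{n-1}(I-J/n)$. So
\[
\frac n{\lambda_1}\Big(L-\lambda_1(I-J/n)\Big)
\]
is positive semidefinite, has norm at most $n(\lambda_{n-1}/\lambda_1-1)$, and
has off-diagonal entries $1-nw_{uv}/\lambda_1$. Restrict it to the vertices of
$G$.

\smallskip
B) We will use Corollary~\ref{Delete}(C) to delete the lowest $j\le K$ entries.
This replaces $G_n$ by $G_{n-j}$, and lowers the other entries by some
$\sigma\le\lambda_{j+1}/2$ when $n$ is large. Call an index $i<K$ a \emph{jump}
if $\lambda_{i+1}>2\lambda_i$.

\smallskip
\emph{Case 1: $\lambda_{j+k}\le(1+\frac1{8n})\lambda_{j+1}$ for some $j\ge0$
with $j+k\le K$.} Delete $j$ entries, divide by $\lambda_{j+k}-\sigma$, and
write each entry as $1+t/(n-j)$. The $k$ smallest have $-\frac14\le t\le0$. By
hypothesis, the $2k$ largest have $t\ge c+\eps/2$ for large $n$. Among those,
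either $k$ have $t\le C$ or $k$ have $t\ge C$. Proposition~\ref{Cluster}
applies.

\smallskip
\emph{Case 2: there are at least $k-1$ jumps.} Cut the list after each of the
first $k-1$ jumps, and let $\mu_1,\ldots,\mu_k$ be the first entries of the $k$
pieces. Let $s_i$ be the length of the $i$-th piece for $i<k$, and let $s_k=1$.
Then $n-m\le K$, so $n/m\le2$ and Lemma~\ref{Separated} applies, with
$d_0\le\mu_k$. Form each $V_i$, $i\ge1$, from one vertex of $G$ and $s_i-1$
dominating vertices, so that all blocks are cliques. Place the rest of the
$i$-th piece in $V_i$ for $i<k$, and the rest of the last piece in $V_0$.

\smallskip
\emph{Case 3: neither of the above holds.} Put $b=16k^2$, so that $K=k^2b$.
Since Case 1 fails,
\[
\lambda_{i+b}\ \ge\ \Big(1+\frac1{8n}\Big)^{16k}\lambda_i\ \ge\
\Big(1+\frac{2k}n\Big)\lambda_i\qquad(i+b\le K).
\]
Since Case 2 fails, some run of indices $j+1,\ldots,j+kb$ in $[1,K]$ contains
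no jump. Delete $j$ entries, and put $\mu_i=\lambda_{j+1+(i-1)b}-\sigma$ for
$1\le i\le k$. For large $n$,
\[
\frac{\mu_{i+1}}{\mu_i}\ge1+\frac{2k}n\ge\frac{n-j}{n-j-k},\qquad
\mu_k\le2^{kb+1}\mu_1 .
\]
Apply Lemma~\ref{Separated}, with the vertices of $G$ as the blocks
$V_1,\ldots,V_k$. Then $d_0=O(\mu_1/n)$. As $\mu_1$ is the smallest remaining
entry, the unchosen entries can be placed in $V_0$.
\end{proof}

\vskip .1in
\noindent{\bf Application: the proportion of realizable lists.}
\vskip .1in

Independent exponential variables of mean $1$, divided by their sum, are
uniformly distributed on a simplex. Realizability is invariant under scaling.
So $P(H)$ is the probability that a \emph{random list}, consisting of $n-1$
such variables, is realizable on $H$.

We use R\'enyi's representation of the order statistics of $N$ independent
exponential variables,
\begin{equation}\label{Renyi}
\lambda_i=\sum_{j=1}^i\frac{E_j}{N-j+1},
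\end{equation}
where the $E_j$ are again independent and exponential. It shows that
$\lambda_1$ is exponential of rate $N$ and independent of
$\lambda_N-\lambda_1$. For $\theta>0$ it follows that
\begin{equation}\label{Narrow}
\Prob\big(\lambda_N<(1+\theta)\lambda_1\big)
={\mathbb E}\,e^{-N(\lambda_N-\lambda_1)/\theta}
=\prod_{j=1}^{N-1}\frac{j\theta}{N+j\theta}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Rate}]
Suppose $\theta=a/n$ with $a>0$ fixed, and $n-N\ge0$ is fixed. The product in
(\ref{Narrow}) is within a factor $e^a$ of $(N-1)!\,(\theta/N)^{N-1}$. By
Stirling's formula its $n$-th root is asymptotic to $a/(en)$.

Theorem~\ref{Criterion}(A), with $N=n-1$ and $a=c$, now shows that the lower
limit is at least $c/e$. By Theorem~\ref{Criterion}(B), a positive list which
is not realizable has $N=n-2k-K+1$ entries within a factor $1+(c+\eps)/n$ of
one another. There are at most $n^{K+2k}$ ways to choose these $N$ variables.
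So the upper limit is at most $(c+\eps)/e$, for every $\eps>0$.
\end{proof}

\section{Joining blocks along a tree}\label{TreeSection}

Let $B_1,\ldots,B_r$ be disjoint graphs. Consider the binary tree with nodes
$1,\ldots,2r-1$, in which each node $i<r$ has children $2i$ and $2i+1$. Put
$B_b$ at the leaf $r+b-1$. At each node $i<r$ put one new vertex, adjacent to
all vertices at the descendants of $i$. Call the resulting graph
$T(B_1,\ldots,B_r)$.

Given $0<\kappa<1$, we call the first $\lfloor\kappa n\rfloor$ variables of a
random list, before sorting, the \emph{reserved} entries.

\begin{proposition}\label{Tree}
For all $\delta,\kappa\in(0,1)$ there is a $p_0$ such that, for large $n$, a
random list has the following property with probability at least $1-\delta$.

Let $p\ge p_0$, and suppose that $T=T(B_1,\ldots,B_r)$ has $n$ vertices and
each $B_b$ has between $p$ and $3p$ vertices. Then there are $r-1$ reserved
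entries larger than $\lambda_{2r}$, and numbers
\[
0\le c_b\le\lambda_{r+b-1}\qquad(1\le b\le r),
\]
such that for any weighted Laplacians $L_b$ on the $B_b$, the following list is
realizable on $T$: the entries $\lambda_1,\ldots,\lambda_{r-1}$, the $r-1$
reserved entries, and the lists of the $L_b$ shifted by the $c_b$.
\end{proposition}

\begin{proof}
In (\ref{Renyi}) put $N=n-1$ and $S_i=E_1+\cdots+E_i$. For $2i\le N$ we have
$S_i\le N\lambda_i\le2S_i$ and $N(\lambda_{2i}-\lambda_i)\ge S_{2i}-S_i$. By the
strong law of large numbers, the sequences $S_i/i$ and $(S_{2i}-S_i)/i$ are
almost surely bounded away from $0$ and $\infty$. So there is an
$\eta\in(0,1]$, independent of $n$, such that with probability at least
$1-\delta/2$,
\begin{equation}\label{Regular}
\frac{\eta i}{n}\le\lambda_i\le\frac{i}{\eta n},\qquad
\lambda_{2i}\ge(1+2\eta)\lambda_i\qquad(1\le i\le n/5).
\end{equation}
Let $\tau$ be as in Lemma~\ref{Merge}, and put $a=\eta^2/24$. By the
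Glivenko--Cantelli theorem there is a $\gamma>0$ such that, with probability
tending to $1$, every interval of length $\tau a$ in $[a,1+32/\eta]$ contains
more than $\gamma n$ reserved entries. Assume that both events occur, and take
$p_0>\max(10,1/\gamma,2/(\eta a))$. Since $r\le n/p$, we then have
$r<\gamma n$, \ $2r\le n/5$ and $\lambda_{2r}<a$.

Let $n_i$ be the number of vertices at a node $i<r$ and its descendants. The
number of leaves below $i$ lies between $r/(2i)$ and $4r/i$, and
$pr\le n\le4pr$. Hence $n/(8i)\le n_i\le16n/i$.

We define shifts $t_i$ from the root downward, starting with $t_1=0$, so that
\begin{equation}\label{Shift}
0\le t_i\le\frac{1+\eta}{1+2\eta}\,\lambda_i .
\end{equation}
At a node $i<r$ put $x=\lambda_i-t_i$. Then $\eta\lambda_i/3\le x\le\lambda_i$,
so $a\le n_ix\le16/\eta$. The interval $t_i+[n_ix,(1+\tau)n_ix]$ therefore
contains a reserved entry $t_i+y$ not chosen before, and this entry exceeds
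$\lambda_{2r}$. Apply Lemma~\ref{Merge} to $x$ and $y$, with the vertex at $i$
as $V_0$ and the two subtrees as $V_1,V_2$. Give the children the corresponding
shifts $t_i+d_1$ and $t_i+d_2$. These are at most $(1+\eta)\lambda_i$, so
(\ref{Regular}) gives (\ref{Shift}) for the children.

By Proposition~\ref{Block}, applied at each node, the node $i<r$ contributes
$t_i+x=\lambda_i$ and $t_i+y$ to the final list. The graph $B_b$ contributes
the list of $L_b$ shifted by $c_b=t_{r+b-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sparse}]
Let $p=\lceil\log n\rceil$. Write $n+1=\sum_b(s_b+1)$ with $p\le s_b\le2p$, and
put $H_n=T(K_{s_1},\ldots,K_{s_r})$. Each vertex has $O(\log n)$ neighbors at
its own node and the ancestors of that node, so $H_n$ has $O(n\log n)$ edges.

Apply Proposition~\ref{Tree}. Distribute the unused entries in increasing
order among the cliques, giving $s_b-1$ entries to the $b$-th. Those entries
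are at least $\lambda_{r+b-1}\ge c_b$, so Corollary~\ref{Delete}(B) supplies
$L_b$. Thus $\liminf P(H_n)\ge1-\delta$ for every $\delta>0$.
\end{proof}

\section{The threshold}

Let $d\nu=e^{-t}\,dt$ on $(0,\infty)$ and put $q=-\log x_0$. Then
$\nu((0,q))=1-x_0$, and the equation for $x_0$ says that
\begin{equation}\label{Half}
\int_0^qt\,d\nu\ =\ \int_q^\infty t\,d\nu\ =\ \tfrac12 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Threshold}(B)]
Let $S$ be an independent set. No edge has both ends in $S$, so
$\sum_{v\in S}L_{vv}\le\frac12\operatorname{tr}L$. By Ky Fan's inequality the
left side is at least the sum of the $|S|$ smallest eigenvalues of $L$. For a
random list and $|S|=\lceil(1-x)n\rceil$, the ratio of that sum to the total
converges in probability to $1-x(1-\log x)$. This exceeds $\frac12$ when
$x<x_0$.
\end{proof}

For the converse, we will use the entries below $q$ on an independent set and
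the entries above $q$ on its neighbors. Equation (\ref{Half}) says that the
total weights on the two sides balance.

\begin{proof}[Proof of Theorem~\ref{Threshold}(A)]
It suffices to realize a random list, with probability tending to $1$, on some
graph having an independent set of at least $(1-x)n$ vertices. Indeed, such a
graph is isomorphic to a spanning subgraph of $H_n$: let the independent set
cover the vertices which are not dominating. Fix $\delta\in(0,1)$.

\smallskip
\emph{Step 1: pairing low and high entries.} Choose $\eps>0$ with
$(1-\eps)\nu([\eps,q-\eps])>1-x$. By (\ref{Half}) there is an increasing
homeomorphism $\psi:(0,q)\to(q,\infty)$ preserving the measure $t\,d\nu$. Cut
$[\eps,q-\eps)$ into intervals $I_j=[a_j,a_j+\ell)$, with $\ell$ so small that
\[
(1-\eps)\frac{a_j+\ell}{\psi(a_j)}<\frac{a_j}{\psi(a_j+\ell)}\ \text{ for all }j,
\qquad\Big(1-\frac\eps2\Big)e^\ell\le1-\frac\eps3 .
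\]
Put $\rho_j=(1-\eps)\nu(I_j)$, so that $\sum\rho_j>1-x$. Since
$\nu(\psi(I_j))\ge a_j\nu(I_j)/\psi(a_j+\ell)$, we can choose rational numbers
$\theta_j\in(0,1)$, and then small numbers $\eta>0$ and $0<\kappa<\eps/4$, such
that
\begin{equation}\label{Choice}
\frac{(1+\eta)(a_j+\ell)}{\theta_j}<\psi(a_j),\qquad
\theta_j\rho_j<(1-\kappa)\,\nu(\psi(I_j)),\qquad
\eta q<\frac{\eps\ell}4 .
\end{equation}
Let $p$ be an integer with all $\theta_jp$ integral, large in terms of $\delta$
and the choices above. From now on $p$ is fixed and $n\to\infty$.

\smallskip
\emph{Step 2: the graph.} A \emph{piece of type $j$} is an independent set of
$p$ vertices, joined completely to a clique of $\theta_jp$ vertices. Take
$r_j=\lfloor\rho_jn/p\rfloor$ pieces of type $j$. Since
$\sum\rho_j(1+\theta_j)<1-\nu((0,\eps))$, for large $p$ we can add complete
graphs of sizes between $p$ and $2p$ so that $T(B_1,\ldots,B_r)$ has exactly
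$n$ vertices. Number the complete graphs first. The graph $T$ has an
independent set of size $p\sum r_j>(1-x)n$.

Apply Proposition~\ref{Tree}. With probability tending to $1$ we have
$\lambda_{2r}\le3/p<\eps$. Then every shift $c_b$ is at most $3/p$, and no
unreserved entry $\ge\eps$ has been used.

\smallskip
\emph{Step 3: the quotient eigenvalues of the pieces.} For each $j$ fix a point
$(\mu_1^j,\ldots,\mu_p^j)$ in the open set of Lemma~\ref{Open}, for $l=p$ and
$m=\theta_jp$. For each piece $B_b$ of type $j$ choose $\sigma_b$ uniformly in
$[a_j,a_j+(1-\eps/2)\ell]$, independently of the other choices and of the
list. Call the $p$ numbers $c_b+\sigma_b\mu_i^j$ the \emph{targets} of $B_b$.

Condition on the list, which fixes the $c_b$. Each target has probability
density at most $1/((1-\eps/2)\ell)$. For large $p$, the targets of type $j$
with $i<p$ lie in $I_j$, by the last inequality in (\ref{Choice}). Their
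expected number per unit length at $t\in I_j$ is at most
\[
\frac{\rho_jn}{(1-\eps/2)\ell}\ \le\ \Big(1-\frac\eps3\Big)e^{-t}\,n .
\]
The targets with $i=p$ contribute at most $2n/(p\ell)$ per unit length. All
targets lie in an interval $[\eps,\Lambda]$ with $\Lambda$ independent of $p$.
So for large $p$ the total expected density is at most $(1-\eps/4)e^{-t}n$.
The unreserved entries have the larger density $(1-\kappa+o(1))e^{-t}n$.

Cut $[\eps,\Lambda]$ into cells of a fixed small length $\omega<\eps$. The
number of targets in a cell is a sum of independent variables bounded by $p$,
so it has variance $O(n)$. With probability tending to $1$, each cell therefore
contains more unreserved entries than targets. Match the targets with distinct
unreserved entries in their own cells.

If $y_1,\ldots,y_p$ are the entries matched with $B_b$, then
$(y_i-c_b)/\sigma_b$ is within $\omega/\eps$ of $\mu_i^j$. For $\omega$ small
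enough, Lemma~\ref{Open} and scaling give a star on $B_b$ with quotient
eigenvalues $y_i-c_b$ and with $d_0\le(1+\eta)\sigma_b/\theta_j$.

\smallskip
\emph{Step 4: the remaining entries.} By (\ref{Choice}), a piece of type $j$
has $c_b+d_0<\psi(a_j)$ when $p$ is large. So any entries from $\psi(I_j)$,
lowered by $c_b$, can be placed in its clique. These cliques need at most
$\theta_j\rho_jn$ entries in all. The interval $\psi(I_j)$ contains
$(1-\kappa+o(1))\nu(\psi(I_j))n$ unreserved entries, and Step 3 used at most
$n/p$ of them. By (\ref{Choice}) there are enough.

Exactly as many entries are left as the complete graphs $B_b$ require. They
all have rank at least $r$, and the complete graphs were numbered first, so we
can distribute them as in the proof of Theorem~\ref{Sparse}.

The list is thus realized on $T$ with probability at least $1-\delta-o(1)$.
Since $\delta$ was arbitrary, the theorem follows.
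\end{proof}

\section{Examples}\label{ExampleSection}

\noindent{\bf Example 1.} Let $G$ be the edgeless graph with $k\ge2$ vertices.

A matrix $M$ in the definition of $c(G)$ has the form $J+D$ with $D$ diagonal.
If $\bar d$ is the mean diagonal entry of $D$, the compression of $M$ to
$\one^\perp$ has trace $(k-1)\bar d$, so $\bar d\ge0$. Thus
$\|M\|\ge\one^tM\one/k=k+\bar d\ge k$, and $M=J$ shows that $c(G)=k$. By
restriction, any graph with $k$ vertices which is not complete has $c(G)$
between its independence number and $k$.

\vskip .1in
\noindent{\bf Example 2.} Let $G$ be the disjoint union of $K_a$ and $K_b$.

If $u,v$ are the normalized indicator vectors of the two parts, then
$u^tMv=\sqrt{ab}$. Testing $M$ on $(u\pm v)/\sqrt2$ gives
$\|M\|\ge2\sqrt{ab}$, and equality holds for $M=\sqrt{ab}\,(I+uv^t+vu^t)$. So
\[
1-P(G_n)=\Big(\frac{2\sqrt{ab}+o(1)}{en}\Big)^n .
\]

\vskip .1in
\noindent{\bf Example 3.} Let $K_n^-$ be $K_n$ with one edge removed.

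These are the iterated suspensions of two isolated vertices, and here the
problem has an exact solution.

\begin{proposition}
For $n\ge3$, a positive list is realizable on $K_n^-$ if and only if
$\lambda_{n-1}\ge\frac n{n-2}\lambda_1$. Consequently
\[
1-P(K_n^-)=\binom{\binom n2-1}{n-2}^{-1}.
\]
\end{proposition}

\begin{proof}
Let $uv$ be the missing edge. The functions $e_u-e_v$ and $e_u+e_v$ have the
same energy, and their projections to $\one^\perp$ have squared norms $2$ and
$2-4/n$. This proves necessity.

For sufficiency we use induction on $n$. If
$\lambda_j\ge\frac n{n-2}\lambda_1$, Lemma~\ref{Separated} gives a star with
blocks $V_1=\{u\}$, $V_2=\{v\}$ and quotient eigenvalues $\lambda_1,\lambda_j$.
Taking traces shows that $d_0=(\lambda_1+\lambda_j)/(n-1)$. With $j=n-1$, this
settles the case $n=3$, and also the case
$\lambda_1+\lambda_{n-1}\le(n-1)\lambda_2$.

Suppose then that $n\ge4$ and $\lambda_{n-1}>(n-1)\lambda_2-\lambda_1$. If
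$n=4$, then $\lambda_3\ge\lambda_1+\lambda_2$, and every such list is
realizable on the $4$-cycle \cite[\S4]{EJT}, which is a subgraph of $K_4^-$. If
$n\ge5$, put $w=\lambda_1/n$. Since $\lambda_{n-1}\ge2\lambda_2$,
\[
\lambda_{n-1}-w\ \ge\ 2(\lambda_2-w)\ \ge\ \frac{n-1}{n-3}\,(\lambda_2-w),
\]
and we conclude by induction and Corollary~\ref{Delete}(A). The formula for $P$
is (\ref{Narrow}) with $N=n-1$ and $\theta=2/(n-2)$.
\end{proof}

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $3$ & $4$ & $5$ & $6$\\ \hline
$P(K_n^-)$ & $1/2$ & $9/10$ & $83/84$ & $1000/1001$\\ \hline
\end{tabular}
\end{center}
\vskip .1in

The case $n=4$ completes the classification in \cite{EJT}.

We do not know whether the factor $\log n$ in Theorem~\ref{Sparse} can be
removed. For hyperbolic surfaces, the relevant question is whether $P$ can tend
to $1$ along graphs of maximum degree three.

\end{document}
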